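\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Toep{\mathrm{Toep}}
\newcommand\Hank{\mathrm{Hank}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ind{\mathbf{1}}
\newcommand\sA{\mathsf{A}}
\newcommand\sB{\mathsf{B}}
\newcommand\sE{\mathsf{E}}
\newcommand\sF{\mathsf{F}}
\newcommand\sL{\mathsf{L}}
\newcommand\sR{\mathsf{R}}
\newcommand\sU{\mathsf{U}}
\newcommand\sV{\mathsf{V}}

\begin{document}

\title[Hamilton cycles in Toeplitz graphs]{The complexity of Hamilton cycles in Toeplitz graphs and digraphs}
\author{Claude}
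\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that deciding whether a Toeplitz graph has a Hamilton cycle is NP-complete. Thus, unless $\mathrm{NP}=\mathrm{coNP}$, there is no good characterization of Hamiltonian Toeplitz graphs, a class studied since the 1996 work of van Dal, Tijssen, Tuza, van der Veen, Zamfirescu and Zamfirescu. The same holds for Toeplitz digraphs with a single backward stripe and for bipartite Hankel graphs. The main ingredient is a hardness theorem for products of an increasing cycle and a translation. These generalize the permutations used by Chen, Ou, Qin, Xia and Yuan to find terminal coordinates of Hamilton paths in Haar graphs.

\textit{Key words:} Hamilton cycle; Toeplitz graph; Hankel graph; NP-completeness; first-return permutation.

\textit{MSC2020:} 05C45, 05C20, 68Q17.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

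Graphs and digraphs here are finite and have no loops. As inputs to an algorithm they are given by their adjacency matrices. For a positive integer $n$ and a set $S$ of nonzero integers, the \emph{Toeplitz digraph} $\Toep(n,S)$ has vertex set $\{0,\ldots,n-1\}$ and an arc $(i,j)$ whenever $j-i\in S$. The elements of $S$ are its \emph{stripes}, and the negative ones are \emph{backward}. If $S=-S$, we regard $\Toep(n,S)$ as an undirected graph, called a \emph{Toeplitz graph} or a \emph{distance graph}, and list only its positive stripes. The \emph{Hankel graph} $\Hank(n,S)$ has the same vertex set, with distinct $i$ and $j$ adjacent whenever $i+j\in S$.

When differences are read modulo $n$, one obtains the circulant graphs. A circulant graph on at least three vertices is Hamiltonian exactly when it is connected~\cite{BS1991,CQ1981}. Nothing so simple holds on an interval. In 1996, van Dal, Tijssen, Tuza, van der Veen, Zamfirescu and Zamfirescu~\cite{vanDal1996} began a systematic study of which Toeplitz graphs are Hamiltonian. The algorithmic form of their problem is the following.

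\begin{question}\label{que:toeplitz}
Can one decide in polynomial time whether a Toeplitz graph has a Hamilton cycle?
\end{question}

Known results concern a few stripes or stripes of a special form. See~\cite{vanDal1996,Heuberger2002} for graphs, \cite{LRS2014} for graphs whose order is large compared with their stripes, and~\cite{MQ2013,MZ2010} for digraphs. Related special cases of the travelling salesman problem are surveyed in~\cite{BDDVW1998}. Codenotti, Gerace and Vigna~\cite{CGV1998} showed that the clique and colouring problems are NP-hard even for circulant graphs. For Hamilton cycles the circulant case is trivial, and we know of neither a polynomial algorithm nor a hardness proof for Toeplitz graphs.

We answer Question~\ref{que:toeplitz} in the negative, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:main}
Deciding the existence of a \textup{(}directed\textup{)} Hamilton cycle is NP-complete for each of the following classes:
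\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Toeplitz graphs of order $n$ in which all stripes but one exceed $n/2$;
\item Toeplitz digraphs with exactly one backward stripe;
\item bipartite Hankel graphs.
\end{enumerate}
\end{theorem}

Consequently, unless $\mathrm{NP}=\mathrm{coNP}$, no list of efficiently checkable obstructions characterizes the Hamiltonian members of these classes.

Our method comes from the proof by Chen, Ou, Qin, Xia and Yuan~\cite{COQXY} that connected Cayley digraphs on generalized dihedral groups are Hamiltonian. They close a Hamilton cycle by showing that a sumset of terminal coordinates of Hamilton paths contains a required element. To produce these coordinates, they consider Hamilton paths that contain a prescribed perfect matching. Such a path arises when the cycle $(0,1,\ldots,i)$ followed by a translation of $\Z_m$ is an $m$-cycle, and they test this by first-return permutations. Earlier arguments of this kind are in~\cite{CW1985,Rankin1948}.

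We use the same correspondence in the opposite direction. The boundary of a suitable Toeplitz graph forces the prescribed edges, and it replaces $(0,1,\ldots,i)$ by an increasing cycle whose increments come from a set $\Delta$ of our choice. The sumset condition for closing up then fixes how many increments of each kind occur. We design $\Delta$ so that the first-return permutation tests an arbitrary digraph for a Hamilton path.

For symmetric circulant cost matrices, the bottleneck travelling salesman problem is solvable in polynomial time~\cite{BS1991}, and the ordinary problem has a $2$-approximation (see~\cite{GW2019}). Neither fact extends to Toeplitz matrices.

\begin{corollary}\label{cor:tsp}
Unless $\mathrm{P}=\mathrm{NP}$, neither the travelling salesman problem nor its bottleneck version has a polynomial-time constant-factor approximation on symmetric Toeplitz matrices or on Hankel matrices.
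\end{corollary}

\section{Preliminaries}\label{sec:prelim}

We compose permutations from left to right, and write $\lambda_a$ for the translation $x\mapsto x+a$ of $\Z_m$. Given a permutation $\pi$ of a finite set and a nonempty subset $X$, the \emph{first-return permutation} of $\pi$ to $X$ sends $x\in X$ to the first of $x^\pi,x^{\pi^2},\ldots$ that lies in $X$. Its cycles are obtained from those of $\pi$ by erasing the elements outside $X$. So the two permutations have the same number of cycles whenever every cycle of $\pi$ meets $X$.

Let $m\geq2$ and $\Delta\subseteq\{1,\ldots,m-1\}$. A \emph{$\Delta$-chain} of \emph{length} $t$ is a sequence $C$ of integers
\[
0=c_0<c_1<\cdots<c_t=m
\]
whose \emph{increments} $c_k-c_{k-1}$ all lie in $\Delta$. We associate with it the $t$-cycle $\tau_C=(c_0,c_1,\ldots,c_{t-1})$ on $\Z_m$. We also define a bijection
\[
\varphi_C\colon\{0,\ldots,m-1\}\to\{1,\ldots,m\}
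\]
that sends $c_{k-1}$ to $c_k$ for each $k$ and fixes everything else. Modulo $m$, the map $\varphi_C$ is $\tau_C$.

\begin{lemma}\label{lem:chain}
If $\varphi\colon\{0,\ldots,m-1\}\to\{1,\ldots,m\}$ is a bijection with $\varphi(x)-x\in\Delta\cup\{0\}$ for all $x$, then $\varphi=\varphi_C$ for some $\Delta$-chain $C$.
\end{lemma}

\begin{proof}
Put $c_0=0$, and put $c_{k+1}=\varphi(c_k)$ as long as $c_k<m$. We have $c_1>0$. If $c_{k-1}<c_k<m$, then $\varphi(c_k)\neq c_k$ by injectivity, so $c_{k+1}>c_k$. Hence the $c_k$ form a $\Delta$-chain. The remaining elements are permuted by $\varphi$, and none of them is decreased, so they are all fixed.
\end{proof}

The next lemma passes from chains to graphs.

\begin{lemma}\label{lem:graphs}
Let $a$ be coprime to $m$, and suppose that every $\Delta$-chain has odd length. Choose $b\equiv a\pmod m$ with $3m\leq b<4m$, and let
\begin{gather*}
n=b+m+1,\qquad S=\{-m\}\cup\{b+\delta\mid\delta\in\Delta\cup\{0\}\},\\
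S'=\{2n-1-2s\mid s\in S\cup\{0\}\}.
\end{gather*}
The following statements are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{item:g-chain} $\tau_C\lambda_a$ is an $m$-cycle for some $\Delta$-chain $C$.
\item\label{item:g-digraph} $\Toep(n,S)$ has a directed Hamilton cycle.
\item\label{item:g-graph} $\Toep(n,S\cup-S)$ has a Hamilton cycle.
\item\label{item:g-hankel} $\Hank(2n,S')$ has a Hamilton cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
For a $\Delta$-chain $C$, define a permutation $\pi_C$ of $\{0,\ldots,n-1\}$ by
\[
v\mapsto v-m\quad(v\geq m),\qquad v\mapsto b+\varphi_C(v)\quad(v<m).
\]
It moves every vertex along an arc of $\Toep(n,S)$. Each of its cycles meets $\{0,\ldots,m-1\}$, and its first-return permutation to this set is $\tau_C\lambda_a$. Thus $\pi_C$ and $\tau_C\lambda_a$ have equally many cycles. This proves \ref{item:g-chain}$\Rightarrow$\ref{item:g-digraph}, and \ref{item:g-digraph}$\Rightarrow$\ref{item:g-graph} is immediate.

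\ref{item:g-graph}$\Rightarrow$\ref{item:g-chain}. Let $H$ be a Hamilton cycle. Call an edge \emph{short} if its stripe is $m$, and \emph{long} otherwise. The long edges are the pairs $\{x,b+y\}$ with $0\leq x\leq y\leq m$ and $y-x\in\Delta\cup\{0\}$. Every vertex $v$ with $m<v<b$ has degree $2$. Since $b>2m$, it follows that $H$ contains all short edges except possibly $\{0,m\}$ and $\{b,b+m\}$.

Count the long edges of $H$ by their ends in $\{0,\ldots,m\}$. There are $m$ of them if $\{0,m\}\in H$, and $m+2$ otherwise. The same count at the other ends shows that $H$ contains both or neither of $\{0,m\}$ and $\{b,b+m\}$. If it contains both, let $H'=H$. If it contains neither, then it contains $\{m,b+m\}$ and $\{0,b\}$, because $m$ and $b$ have degree $3$. In this case obtain $H'$ by exchanging these two edges for $\{0,m\}$ and $\{b,b+m\}$.

In either case $H'$ is a $2$-factor with at most two cycles that contains every short edge. Its long edges therefore match $\{0,\ldots,m-1\}$ with $\{b+1,\ldots,b+m\}$. By Lemma~\ref{lem:chain}, $H'$ is the underlying graph of $\pi_C$ for some $\Delta$-chain $C$. Hence $\tau_C\lambda_a$ has at most two cycles. As $C$ has odd length, $\tau_C$ is even, so $\tau_C\lambda_a$ has the same sign as the $m$-cycle $\lambda_a$. Its number of cycles is therefore odd, and so equals $1$.

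\ref{item:g-digraph}$\Leftrightarrow$\ref{item:g-hankel}. For $0\leq v<n$, write $v_+=2v$ and $v_-=2n-1-2v$. The edges of $\Hank(2n,S')$ are the pairs $\{u_+,v_-\}$ with $v-u\in S\cup\{0\}$. So the directed Hamilton cycles of $\Toep(n,S)$ correspond to the Hamilton cycles of $\Hank(2n,S')$ that contain every edge $\{v_+,v_-\}$. Now $v_+$ has degree $2$ if $v>m$, and $v_-$ has degree $2$ if $v<b$. Hence every Hamilton cycle contains all these edges.
\end{proof}

\section{Cyclic permutations from chains}\label{sec:chains}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:hard}
Let $h\geq2$ be even, and let $D$ be a digraph on $\{1,\ldots,h\}$. In time polynomial in $h$, one can construct an integer $m=O(h^{42})$, an integer $a$ coprime to $m$, and a set $\Delta\subseteq\{1,\ldots,m-1\}$ such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
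\item\label{item:hard-length} every $\Delta$-chain has length $8h+9$;
\item\label{item:hard-cycle} $\tau_C\lambda_a$ is an $m$-cycle for some $\Delta$-chain $C$ if and only if $D$ has a directed Hamilton path from $1$ to $h$.
\end{enumerate}
\end{proposition}

We fix $h$ and $D$ throughout the section. In Subsection~\ref{subsec:points} we draw $D$ on a rigid set of points in $\Z^3$. In Subsection~\ref{subsec:words} we encode its Hamilton paths by closed walks in $\Z^9$, and in Subsection~\ref{subsec:integers} we turn these walks into chains.

\subsection{A rigid set of points}\label{subsec:points}

Let $I=\{-h,\ldots,h\}$. Define a digraph $D^*$ on $I$ whose arcs are $(-1,0)$, $(0,1)$ and $(h,-h)$, together with $(i,j)$ and $(-j,-i)$ for each arc $(i,j)$ of $D$. For $i\in I$, let
\[
y_i=(-1)^ii,\qquad z_i=\frac{4i^3-i}{3},\qquad p_i=(y_i,i,z_i)\in\Z^3.
\]
Then $i\mapsto y_i$ is a permutation of $I$ that fixes $\pm h$. For $-h<i\leq h$, we have
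\begin{equation}\label{eq:consecutive}
y_i+y_{i-1}=(-1)^i,\qquad p_i-p_{i-1}=(d_i,1,d_i^2),\quad\text{where }d_i=(-1)^i(2i-1).
\end{equation}
Recovering an edge from the difference of its ends, as in part~\ref{item:sidon} below, is the familiar use of Sidon-type sets; compare~\cite{CGV1998}.

\begin{lemma}\label{lem:mirror}
The following statements hold:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{item:mirror} $D^*$ has a directed Hamilton cycle if and only if $D$ has a directed Hamilton path from $1$ to $h$.
\item\label{item:sidon} If $i,j\in I$ and $p_j-p_i=p_l-p_k$ for some arc $(k,l)$ of $D^*$, then $(i,j)$ is an arc of $D^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:mirror} A Hamilton path of $D$ from $1$ to $h$ has a mirror image from $-h$ to $-1$, and the three extra arcs join these paths into a Hamilton cycle of $D^*$. Conversely, $(0,1)$ is the only arc entering $\{1,\ldots,h\}$, and $(h,-h)$ is the only arc leaving it.

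\ref{item:sidon} Let $t=j-i=l-k$, which is nonzero. We have
\[
3(z_j-z_i)=t\bigl(t^2+3(i+j)^2-1\bigr),
\]
and likewise for $k$ and $l$. Hence $i+j=\pm(k+l)$, so $(i,j)$ is $(k,l)$ or $(-l,-k)$. Both are arcs of $D^*$.
\end{proof}

The next lemma uses the extremal property of zigzag orderings, an idea that goes back to Supnick~\cite{Supnick1957}.

\begin{lemma}\label{lem:rigid}
Let $q_{-h},\ldots,q_h\in\Z^3$ satisfy $q_h-q_{-h}=p_h-p_{-h}$. Suppose that each $q_i-q_{i-1}$ has the form $(d,1,d^2)$ with $d$ odd, and that the first coordinates of the $q_i$ form a set of $2h+1$ consecutive integers. Then $q_i-p_i$ is independent of $i$.
\end{lemma}

\begin{proof}
Translate so that $q_{\pm h}=p_{\pm h}$, and let $\eta_i$ be the first coordinate of $q_i$. Since $\eta_{\pm h}=\pm h$, the map $i\mapsto\eta_i$ is a permutation of $I$. The third coordinates give $\sum(\eta_i-\eta_{i-1})^2=z_h-z_{-h}$, where the sum is over $-h<i\leq h$. Therefore
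\[
\sum(\eta_i+\eta_{i-1})^2=4\sum_{j\in I}j^2-4h^2-(z_h-z_{-h}).
\]
The same computation applies to the $y_i$, so the right-hand side equals $2h$ by~\eqref{eq:consecutive}. The left-hand side is a sum of $2h$ odd squares. Hence $\eta_i+\eta_{i-1}=\pm1$ for every $i$.

Join two elements of $I$ if their sum is $\pm1$. This graph has maximum degree $2$, and $\pm h$ have degree $1$, so it is the path $y_{-h},\ldots,y_h$. Thus $\eta_i=y_i$ for all $i$, and $q_i=p_i$ follows from~\eqref{eq:consecutive}.
\end{proof}

\subsection{Closed walks and their return maps}\label{subsec:words}

We name the coordinates of $\Z^9$ by $\zeta,y,r,x,z,e,u,\alpha,\omega$, and order $\Z^9$ lexicographically with $\zeta$ most significant. The \emph{place} of a vector consists of its first five coordinates. A place with $\zeta=r=0$ is identified with $(y,x,z)\in\Z^3$.

\begin{construction}\label{con:steps}
A \emph{step} is one of the following vectors, where $d$ runs over the odd integers with $|d|<2h$, and $(i,j)$ runs over the arcs of $D^*$.
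{\small
\[
\begin{array}{c|ccccc|cccc}
&\zeta&y&r&x&z&e&u&\alpha&\omega\\ \hline
\sR&0&1&-1&0&0&0&0&0&0\\
\sB_d&0&d&0&1&d^2&-1&-1&0&0\\
\sU&-1&0&0&1&0&-1&-1&0&0\\
\sV&1&-2h&0&-2h-1&-2z_h&-1&2h+1&0&-1\\
\sE&0&0&0&0&0&1&0&0&0\\
\sA_{ij}&0&y_j-y_i&0&j-i&z_j-z_i&0&0&1&0\\
\sL&0&0&0&0&0&0&0&0&2\\
\sF&0&-2h-2&2h+2&0&0&0&0&-2h-1&-1
\end{array}
\]}%
The letter naming a step is its \emph{type}. Let $\ell=8h+9$. A \emph{word} is a sequence $s_1,\ldots,s_\ell$ of steps with sum $0$ in which $s_\ell=\sF$ and no other term is $\sF$. Its \emph{points} are $w_k=s_1+\cdots+s_k$ for $0\leq k<\ell$. We think of $s_k$ as leading from $w_{k-1}$ to $w_k$, where $w_\ell=w_0$.
\end{construction}

\begin{lemma}\label{lem:counts}
For every word, the following statements hold:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{item:counts} There are $2h+2$ steps of type $\sR$, $2h+1$ of type $\sA$, $2h$ of type $\sB$, $2h+2$ of type $\sE$, and one each of types $\sU$, $\sV$ and $\sL$.
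\item\label{item:closed} Suppose that some of the terms, not including $\sF$, have a sum with $r=e=u=\alpha=0$. Then, apart from possibly $\sL$, they comprise either no terms or exactly all the terms of types $\sB,\sU,\sV,\sE$.
\item\label{item:distinct} The $\ell$ points are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:counts} The coordinates $r$ and $\alpha$ give the numbers for $\sR$ and $\sA$. Suppose that $\sV$ occurs $v$ times. The coordinates $\zeta,u,e,\omega$ show in turn that $\sU,\sB,\sE,\sL$ occur $v$, $2hv$, $(2h+2)v$ and $(v+1)/2$ times. Since the total is $8h+9$, we have $v=1$.

\ref{item:closed} The coordinates $r$ and $\alpha$ exclude $\sR$ and $\sA$. By~\ref{item:counts}, the coordinate $u$ shows that none or all of the terms of types $\sB,\sU,\sV$ are present. The coordinate $e$ then shows that none or all of those of type $\sE$ are present, respectively.

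\ref{item:distinct} A nonempty collection as in~\ref{item:closed} has a sum with $\omega\in\{2,-1,1\}$. So no nonempty run of terms among $s_1,\ldots,s_{\ell-1}$ sums to $0$.
\end{proof}

For a point $w$ of a word, let $\nu(w)$ be the largest point smaller than $w$. If $w$ is the smallest point, let $\nu(w)$ be the largest point. The \emph{return map} of the word is the permutation $\theta$ of its points given by
\[
\theta(w_{k-1})=\nu(w_k)\qquad(1\leq k\leq\ell).
\]
Translating all the points by a common vector does not change the cycle structure of $\theta$.

\begin{lemma}\label{lem:complete}
If $D^*$ has a directed Hamilton cycle, then some word has a return map that is an $\ell$-cycle.
\end{lemma}

\begin{proof}
Let the cycle be $-h,i_1,\ldots,i_{2h},-h$. With $d_i$ as in~\eqref{eq:consecutive}, take the sequence
\begin{gather*}
\sR,\ \sL,\ \sE,\ \ \sB_{d_{1-h}},\sE,\ \ldots,\ \sB_{d_h},\sE,\ \ \sU,\ \sV,\ \sE,\\
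\sA_{-h,i_1},\ \sA_{i_1i_2},\ \ldots,\ \sA_{i_{2h},-h},\ \ \underbrace{\sR,\ldots,\sR}_{2h+1},\ \ \sF.
\end{gather*}
It has $\ell$ terms and sum $0$, so it is a word. Name its points, in the order in which they occur,
\begin{gather*}
\rho_0,\ o_0,\ o_1,\ o_2,\ \ f_{1-h},f'_{1-h},\ \ldots,\ f_h,f'_h,\ \ w_*,\ o_3,\ o_4,\\
g_{i_1},\ \ldots,\ g_{i_{2h}},\ o_5,\ \ \rho_1,\ \ldots,\ \rho_{2h+1},
\end{gather*}
and translate so that $o_0=0$. The coordinates of the points are then as follows.
\begin{itemize}[leftmargin=*]
\item The point $w_*$ has $\zeta=-1$, and all the others have $\zeta=0$.
\item The point $\rho_0$ has $y=-1$, and $\rho_k$ has $(y,r)=(k,-k)$ for $k\geq1$.
\item The points $o_0,\ldots,o_5$ have place $0$, and their last four coordinates are
\begin{gather*}
o_0:(0,0,0,0),\quad o_1:(0,0,0,2),\quad o_2:(1,0,0,2),\\
o_3:(-1,0,0,1),\quad o_4:(0,0,0,1),\quad o_5:(0,0,2h+1,1).
\end{gather*}
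\item For $i>-h$, the points $f_i$, $g_i$ and $f'_i$ have place $p_i-p_{-h}$. Their values of $(e,u)$ are $(0,-i-h)$, $(0,0)$ and $(1,-i-h)$, respectively.
\end{itemize}
Put $k(i)=y_i+h$, which runs through $1,\ldots,2h$ as $i$ runs through $I\setminus\{-h\}$. In increasing order, the points begin with
\[
w_*<\rho_0<o_3<o_0<o_4<o_1<o_5<o_2<\rho_1.
\]
The rest of the order is given by
\[
\rho_{k(i)}<f_i<g_i<f'_i<\rho_{k(i)+1}\qquad(i>-h).
\]
Reading off $\theta$ from these lists, we obtain
\begin{gather*}
\rho_{2h+1}\mapsto w_*\mapsto\rho_0\mapsto o_3\mapsto o_0\mapsto o_4
\mapsto f_{i_1}\mapsto g_{i_1}\mapsto\cdots\mapsto f_{i_{2h}}\mapsto g_{i_{2h}}\\
\mapsto o_1\mapsto o_5\mapsto o_2
\mapsto\rho_{k(1-h)}\mapsto f'_{1-h}\mapsto\cdots\mapsto\rho_{k(h)}\mapsto f'_h\mapsto\rho_{2h+1}.
\end{gather*}
This cycle contains every point.
\end{proof}

For the converse we need only that $\theta$ has no fixed point. The step $\sL$ will force the steps of types $\sB,\sU,\sV,\sE$ to be consecutive. The steps $\sE$ will force the steps of type $\sA$ to tour the places reached by the steps of type $\sB$. The steps $\sR$ will force these places to be a translate of $\{p_i\mid i\in I\}$.

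\begin{lemma}\label{lem:sound}
If the return map of some word has no fixed point, then $D^*$ has a directed Hamilton cycle.
\end{lemma}

\begin{proof}
The vectors $\sL$, $\sE$ and $\sR$ are positive. If $s_k$ is one of them, then some point lies strictly between $w_{k-1}$ and $w_k$, since otherwise $\theta(w_{k-1})=w_{k-1}$. We call such a point a \emph{witness} for $s_k$. We discard $\sF$ and work with the walk $w_0,\ldots,w_{\ell-1}$.

\smallskip
\emph{The step $\sL$.} A witness for $\sL$ agrees with both ends of $\sL$ in the first eight coordinates. Apply Lemma~\ref{lem:counts}\ref{item:closed} to the nonempty run of steps between the witness and the nearer end of $\sL$ along the walk. It shows that the steps of types $\sB,\sU,\sV,\sE$ form one run, which immediately precedes or follows $\sL$. Call this run, with its points, the \emph{block}.

Translate so that the block starts at $o=0$. It then ends at $o'=(0,\ldots,0,-1)$. The end of $\sL$ outside the block is $o''=(0,\ldots,0,-2)$ or $o''=(0,\ldots,0,1)$. All remaining steps have type $\sR$ or $\sA$, so every point outside the block has $\zeta=e=u=0$.

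The coordinate $r$ never increases along the walk. So the points with $r=0$ form a subwalk $\mathcal W$, which consists of the block, $\sL$, and some steps of type $\sA$. Contract the block and $\sL$ to a single item with place $0$. Call this item and the other points of $\mathcal W$ the \emph{anchors}. Consecutive anchors are joined by steps of type $\sA$, so there are at most $2h+2$ anchors, with equality only if $\mathcal W$ contains every step of type $\sA$.

\smallskip
\emph{The steps $\sE$.} Deleting the $2h+2$ steps of types $\sB,\sU,\sV$ cuts the block into \emph{visits} $V_0,\ldots,V_{2h+2}$. Each visit is a single point or a run of steps $\sE$, so only the coordinate $e$ varies within it. We have $x=-u$ throughout the block, and $x\equiv k\pmod{2h+2}$ on $V_k$. Hence the \emph{inner} visits $V_1,\ldots,V_{2h+1}$ have distinct nonzero places and have $u\neq0$, whereas $V_0$ and $V_{2h+2}$ have place $0$. A witness for a step $\sE$ has the same place as the ends of that step, and it cannot belong to the same visit.

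Consider a step $\sE$ in an inner visit, leading from $(e,u)=(c,u_0)$ to $(c+1,u_0)$. Its witness lies outside the block, so it is an anchor with $(e,u)=(0,0)$. Thus
\[
(c,u_0)\leq(0,0)\leq(c+1,u_0).
\]
This forces $c=0$ if $u_0<0$, and $c=-1$ if $u_0>0$. Therefore an inner visit contains at most one step $\sE$. If it contains one, then it has the same place as an anchor, and in particular it has $\zeta=0$.

Next consider the points with place $0$. Those with $e>0$ lie in $V_0$, and those with $e<0$ lie in $V_{2h+2}$. So the only possible step $\sE$ in $V_0$ is the one leaving $o$, and its witness is a point with place $0$ and $e=0$ that is larger than $o$. Likewise, the only possible step $\sE$ in $V_{2h+2}$ is the one entering $o'$, and its witness is a point with place $0$ and $e=0$ that is smaller than $o'$. Since $o'<o$, both witnesses lie outside the block, and $o''$ can serve as at most one of them. Hence, if both steps are present, there are at least two anchors with place $0$.

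Every visit between $\sU$ and $\sV$ is an inner visit with $\zeta\neq0$, and there is at least one such visit. The bounds above thus allow at most $2h+2$ steps $\sE$. By Lemma~\ref{lem:counts}\ref{item:counts}, all these bounds are attained. Consequently, exactly one visit lies between $\sU$ and $\sV$, each of the other $2h$ inner visits has the same place as an anchor, and two anchors have place $0$.

This accounts for $2h+2$ anchors. So there are no others, and $\mathcal W$ contains every step of type $\sA$. Let $Q$ be the set of places of the anchors. Then $|Q|=2h+1$, and $Q$ is also the set of places of the visits with $\zeta=0$.

The sum of the block has place $0$, and so does the sum of $\sF$ and all the steps $\sR$. Hence the sum of the steps of type $\sA$ has place $0$. The first and last anchors therefore have the same place. This place is $0$, the only one that is repeated. We conclude that
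\begin{equation}\label{eq:tour}
\text{the steps of type $\sA$ trace a cycle through all the places in $Q$.}
\end{equation}

\smallskip
\emph{The steps $\sR$.} The walk now consists of $n_-$ steps $\sR$, then $\mathcal W$, and then $n_+$ steps $\sR$, where $n_-+n_+=2h+2$. The points outside $\mathcal W$ have
\[
(\zeta,y,r)=(0,-k,k)\ \ (1\leq k\leq n_-)\quad\text{or}\quad(0,k,-k)\ \ (1\leq k\leq n_+),
\]
with one point for each of these values. Let $Y$ be the set of $y$-coordinates of the places in $Q$, so that $0\in Y$.

For $1\leq k<n_+$, consider the step $\sR$ from $(y,r)=(k,-k)$ to $(k+1,-k-1)$. Its witness has $\zeta=0$ and $y\in\{k,k+1\}$. The witness is not an end of the step, so it lies in $\mathcal W$ and has its place in $Q$. As $(k+1,0)>(k+1,-k-1)$, it has $y=k$. Hence $k\in Y$.

For $1\leq k<n_-$, consider instead the step from $(-k-1,k+1)$ to $(-k,k)$. As $(-k-1,0)<(-k-1,k+1)$, the same argument gives $-k\in Y$.

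Thus $Y$ contains at least $2h+1$ consecutive integers. Since $|Q|=2h+1$, the set $Y$ consists of exactly $2h+1$ consecutive integers.

\smallskip
\emph{Conclusion.} The steps of types $\sB,\sU,\sV$ trace a closed walk on places. In it $\sU$ and $\sV$ are consecutive, and $\sU+\sV$ has place $p_{-h}-p_h$. Start just after this pair and follow the $2h$ steps of type $\sB$ in cyclic order. This lists $Q$ as a sequence $q_{-h},\ldots,q_h$ that satisfies the hypotheses of Lemma~\ref{lem:rigid}. So $Q$ is a translate of $\{p_i\mid i\in I\}$. By~\eqref{eq:tour} and Lemma~\ref{lem:mirror}\ref{item:sidon}, the steps of type $\sA$ give a directed Hamilton cycle of $D^*$.
\end{proof}

\subsection{From words to chains}\label{subsec:integers}

It remains to encode steps as integers. A leading digit will count the increments of a chain. In the cyclic order defined by $\lambda_a$, the same digit will become the least significant one.

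\begin{proof}[\rm\textbf{Proof of Proposition~\ref{prop:hard}}]
Every entry of a step has absolute value at most $3h^3$. Let
\[
M=6\ell h^3,\qquad W=4\ell M^{10},\qquad m=\ell W-1,\qquad a=-W.
\]
Then $m=O(h^{42})$. Since $\ell W\equiv1\pmod m$, both $a$ and $\ell$ are coprime to $m$.

For $v=(v_1,\ldots,v_9)\in\Z^9$, put $[v]=\sum_{k=1}^9v_kM^{10-k}$, which is a multiple of $M$. If $v\neq0$ and every $|v_k|\leq M/2$, then
\begin{equation}\label{eq:digits}
M\leq|[v]|<M^{10},\quad\text{and $[v]$ has the sign of the first nonzero entry of $v$.}
\end{equation}
This applies to every nonzero sum of at most $\ell$ steps and to the difference of two distinct steps. Define
\[
\delta(s)=W+[s]-\ind_{s=\sF},\qquad\Delta=\{\delta(s)\mid s\text{ is a step}\},
\]
where $\ind_{s=\sF}$ is $1$ if $s=\sF$ and $0$ otherwise. The map $\delta$ is injective, and $|\delta(s)-W|\leq W/(4\ell)$. In particular, $\Delta\subseteq\{1,\ldots,m-1\}$.

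A sum of at most $\ell-1$ elements of $\Delta$ is at most $(\ell-1)W+W/4<m$. A sum of at least $\ell+1$ elements is at least $\ell W+W/2>m$. This proves~\ref{item:hard-length}.

The integers $\delta(s_1),\ldots,\delta(s_\ell)$ are the increments of a chain exactly when
\[
[s_1+\cdots+s_\ell]-|\{k\mid s_k=\sF\}|=-1.
\]
Reduce this equation modulo $M>\ell$ and then apply~\eqref{eq:digits}. We find that it holds exactly when $\sF$ occurs once and $s_1+\cdots+s_\ell=0$. Shifting the increments of $C$ cyclically conjugates $\tau_C$ by a translation, so it does not change the cycle structure of $\tau_C\lambda_a$. We may therefore restrict attention to chains whose last increment is $\delta(\sF)$. These correspond bijectively to words.

Let $C$ be such a chain, and let $w_0,\ldots,w_{\ell-1}$ be the points of its word. For $0\leq k<\ell$ we have $c_k=kW+[w_k]$, so
\[
\ell c_k\equiv\xi_k\pmod m,\qquad\text{where }\xi_k=\ell[w_k]+k.
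\]
As $\ell a\equiv-1\pmod m$, multiplication by $\ell$ conjugates $\tau_C\lambda_a$ to
\[
\pi=(\xi_0,\xi_1,\ldots,\xi_{\ell-1})\,\lambda_{-1}.
\]
By Lemma~\ref{lem:counts}\ref{item:distinct} and~\eqref{eq:digits}, we have $\xi_j<\xi_k$ if and only if $w_j<w_k$. Moreover, $|\xi_j-\xi_k|<\ell M^{10}+\ell<m$. Hence the cyclic order of the $\xi_k$ in $\Z_m$ is the one induced by the lexicographic order of the $w_k$.

Let $X=\{\xi_0,\ldots,\xi_{\ell-1}\}\subseteq\Z_m$, and put $\xi_\ell=\xi_0$. The permutation $\pi$ sends $\xi_{k-1}$ to $\xi_k-1$, and it subtracts $1$ from every element outside $X$. So every cycle of $\pi$ meets $X$, and the first-return permutation of $\pi$ to $X$ is the return map $\theta$ of the word. Thus $\tau_C\lambda_a$ is an $m$-cycle if and only if $\theta$ is an $\ell$-cycle. Statement~\ref{item:hard-cycle} now follows from Lemmas~\ref{lem:complete}, \ref{lem:sound} and~\ref{lem:mirror}\ref{item:mirror}.
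\end{proof}

\section{Proof of main results}\label{sec:main-results}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:main}}]
All three problems lie in NP. It is NP-complete to decide whether a digraph $D$ on $\{1,\ldots,h\}$ has a directed Hamilton path from $1$ to $h$; see~\cite[Problem GT39]{GJ1979}. We may assume that $h$ is even, by adding a vertex $h+1$ and the single arc $(h,h+1)$ if necessary.

Take $m$, $a$ and $\Delta$ from Proposition~\ref{prop:hard}. Every $\Delta$-chain has odd length, so Lemma~\ref{lem:graphs} applies. In its notation, each of
\[
\Toep(n,S\cup-S),\qquad\Toep(n,S),\qquad\Hank(2n,S')
\]
is Hamiltonian if and only if $D$ has a directed Hamilton path from $1$ to $h$. Since $n\leq5m=O(h^{42})$, their adjacency matrices can be written down in polynomial time.

In the first graph, every stripe other than $m$ is at least $b$, and $b>n/2$. The only backward stripe of the digraph is $-m$. Every element of $S'$ is odd, so the Hankel graph is bipartite.
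\end{proof}

\begin{remark}
The number of stripes in the reduction is unbounded, and this is unavoidable unless $\mathrm{P}=\mathrm{NP}$. For fixed $k$, there are only $O(n^k)$ Toeplitz graphs of order $n$ with at most $k$ stripes. By Mahaney's theorem~\cite{Mahaney1982}, a language with polynomially many strings of each length is NP-complete only if $\mathrm{P}=\mathrm{NP}$.
\end{remark}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:tsp}}]
We use the gap construction of Sahni and Gonzalez~\cite{SG1976}. Fix an integer $K\geq1$, and take a Toeplitz graph or a bipartite Hankel graph of order $N$ from the preceding proof. In its adjacency matrix, keep each entry $1$ and replace each entry $0$ by $KN+1$. The result is a symmetric Toeplitz matrix or a Hankel matrix, respectively.

If the graph is Hamiltonian, then some tour has total cost $N$ and largest edge cost $1$. Otherwise, every tour contains an edge of cost $KN+1$. So a $K$-approximation for either objective would decide whether the graph is Hamiltonian.
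\end{proof}

\section*{AI Declaration}

The arguments and the text of this paper were produced by an AI system. No proof relies on a computer calculation.

\end{document}
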